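\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\CG}{\mathcal G}
\newcommand{\CU}{\mathcal U}
\newcommand{\CC}{\mathcal C}
\newcommand{\CL}{\mathcal L}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{\bf Positive solutions of semilinear elliptic equations\\ with absorption which are not $\sigma$-moderate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dynkin and Kuznetsov asked whether every positive solution of $-\Delta u+g(u)=0$ is $\sigma$-moderate, that is, an increasing limit of solutions with harmonic majorants. This is known when the domain is smooth and $g$ is a power. We prove that it is false in every bounded $C^2$ domain, including the ball, for a convex function $g$ which satisfies the $\Delta_2$ and Keller--Osserman conditions and lies between two powers at infinity. For each power $g(u)=u^q$, $q>1$, and $N\ge3$, we also prove that it fails in a graph domain with any prescribed modulus of continuity weaker than the Lipschitz one. In both cases a continuum of solutions dominate no positive moderate solution.
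\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega$ be a bounded domain of $\R^N$, $N\ge2$. We consider the nonnegative solutions of
\begin{equation}\label{E}
-\Delta u+g(u)=0\quad\text{in }\Omega .
\end{equation}
The absorption belongs to the class $\CG$ of functions $g\in C^1([0,\infty))\cap C^2((0,\infty))$ such that $g(0)=g'(0)=0$, $g''>0$ on $(0,\infty)$, and
\begin{equation}\label{class}
\sup_{t>0}\frac{g(2t)}{g(t)}<\infty,\qquad \int_1^\infty\Big(\int_0^tg(s)\,ds\Big)^{-1/2}dt<\infty .
\end{equation}
These are the $\Delta_2$ condition and the Keller--Osserman condition. This is the setting of Dynkin's trace theory \cite{D1,D2}, and it contains all the powers $t^q$, $q>1$.

\begin{definition}
A nonnegative solution of \eqref{E} is moderate if it has a harmonic majorant, and $\sigma$-moderate if it is the limit of a nondecreasing sequence of moderate solutions. If $F\subset\partial\Omega$ is compact, $\CU(\Omega,F)$ is the set of nonnegative solutions which tend to $0$ at every point of $\partial\Omega\setminus F$.
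\end{definition}

Dynkin and Kuznetsov \cite{DK} defined the fine boundary trace for a wide class of convex absorptions in general domains, and showed that it classifies the $\sigma$-moderate solutions. The classification of all solutions is thus reduced to their question (see also \cite{D1}): {\it is every positive solution $\sigma$-moderate?}

When $\Omega$ is smooth and $g(t)=t^q$ the answer is yes. Below the critical exponent
$$q_c=\frac{N+1}{N-1}$$
of Gmira and V\'eron \cite{GV}, this is due to Marcus and V\'eron \cite{MV1}. It was proved by Mselati \cite{Ms} for $q=2$, by Dynkin \cite{D2} for $q\le2$ with the help of the estimates of \cite{MV2}, and by Marcus \cite{M} for every $q\ge q_c$ in $C^2$ domains. It is announced in \cite{M} that the method can be adapted to increasing absorptions satisfying \eqref{class}. Later, Ancona and Marcus \cite{AM} studied convex absorptions in Lipschitz domains, under a hypothesis which gives $g(u)/u\le c\dist(x,\partial\Omega)^{-2}$. They characterized the moderate solutions by means of a capacity, and gave a sufficient condition for a solution to dominate a positive moderate one.

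We show that the answer for the class $\CG$ is negative, already in a ball.

\begin{definition}
A compact set $F\subset\partial\Omega$ is anomalous for \eqref{E} if $\CU(\Omega,F)$ contains a continuum of positive solutions, but no positive moderate solution.
\end{definition}

A nonnegative solution lying below an element of $\CU(\Omega,F)$ belongs to $\CU(\Omega,F)$. Hence, if $F$ is anomalous, the positive elements of $\CU(\Omega,F)$ dominate no positive moderate solution. In particular {\it none of them is $\sigma$-moderate}.

\medskip
\noindent{\bf Theorem A} {\it Let $N\ge2$ and let $g_0\in\CG$ satisfy $\int_1^\infty g_0(t)t^{-1-q_c}dt<\infty$. There exist $c>0$ and $g\in\CG$ with
$$g_0(t)\le g(t)\le g_0(t)+c\,t^{q_c}\quad\text{for all }t\ge0,$$
such that, for every bounded $C^2$ domain $\Omega\subset\R^N$ and every $y\in\partial\Omega$, the set $\{y\}$ is anomalous for \eqref{E}.

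If $N\ge4$ and $g_0(t)=t^q$ with $1<q<q_c$, one can take $g$ of the form
\begin{equation}\label{branch}
g(t)=\int_0^\infty(e^{-ts}-1+ts)\,d\pi(s),\qquad \pi\ge0,\quad\int_0^\infty\min\{s,s^2\}\,d\pi(s)<\infty .
\end{equation}}

The function $g_0$ may grow like $t^{q_c}(\ln t)^{-2}$, in which case $g$ differs from a power at infinity by a logarithmic factor at most. The functions \eqref{branch} are branching mechanisms, so the failure also occurs for equations associated with superdiffusions.

Theorem A comes from a result on the Leray--Hardy operator $\CL_\mu=-\Delta+\mu|x|^{-2}$, where $\mu>\mu_0:=-\frac{(N-2)^2}4$. With the notation of \cite{CV}, put
$$\tau_\pm=-\frac{N-2}2\pm\sqrt{\mu-\mu_0},\qquad\Phi_\mu(x)=|x|^{\tau_-},\qquad\Gamma_\mu(x)=|x|^{\tau_+},\qquad p^*_\mu=1-\frac2{\tau_-}.$$
Chen and V\'eron \cite{CV}, building on \cite{CQZ}, measure the strength of a singularity by integrating the equation against $\Gamma_\mu dx$. A solution of $\CL_\mu u+g(u)=0$ which behaves like $k\Phi_\mu$, $0<k<\infty$, then carries a Dirac mass at $0$. Such solutions exist exactly when
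\begin{equation}\label{sub}
\int_1^\infty g(t)\,t^{-1-p^*_\mu}dt<\infty .
\end{equation}

\noindent{\bf Theorem B} {\it Let $N\ge2$, $\mu>\mu_0$, and let $g_0\in\CG$ satisfy \eqref{sub}. There exists $g\in\CG$, with $g_0\le g\le g_0+c\,t^{p_\mu^*}$, for which \eqref{sub} fails and $\CL_\mu U+g(U)=0$ has a positive radial solution in a punctured ball such that $U/\Phi_\mu\to\infty$ at $0$.}
\medskip

When $\mu=0$ and $N\ge3$, V\'azquez and V\'eron \cite{VV} asked for the weakest condition on $g$ under which isolated singularities are removable; see also \cite{Ci}. They observed that strong singularities may exist without weak ones when the Keller--Osserman condition fails, and this is the closest precedent for Theorem B. The theorem shows that the failure of \eqref{sub} and the Keller--Osserman condition together do not imply removability.

Our second counterexample concerns pure powers. We write $x=(x',x_N)$ and $Q=(-1,1)^{N-1}$. For $f\in C_c(Q)$, $f\le0$, we put
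$$D_f=\{x:\ x'\in Q,\ f(x')<x_N<1\}.$$

\noindent{\bf Theorem C} {\it Let $N\ge3$, $q>1$, $g(t)=t^q$, and let $\omega:(0,\infty)\to(0,\infty)$ be nondecreasing with $\omega(t)/t\to\infty$ as $t\to0$. There exists $f\in C_c(Q)$, $f\le0$, with $|f(x')-f(y')|\le\omega(|x'-y'|)$ for $x'\ne y'$, such that $\partial D_f$ contains a totally disconnected compact set which is anomalous for \eqref{E} in $\Omega=D_f$.}
\medskip

For $\omega(t)=t\ln(e+1/t)$ the domain is H\"older of every exponent less than $1$. Thus the theorem of \cite{M} extends to no class of graph domains defined by such a modulus $\omega$. We do not treat powers in Lipschitz domains or in the plane.

For powers in smooth domains, boundary sets of zero capacity are removable (see \cite{M,MV3}). Our sets are not removable. The next statement says that they nevertheless have zero capacity in the sense used in \cite{AM}. We denote by $G$ the Green function of $-\Delta$ in $\Omega$.

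\medskip
\noindent{\bf Corollary D} {\it Let $F$ be one of the anomalous sets of Theorems A and C. Every positive harmonic function $h$ in $\Omega$ which vanishes on $\partial\Omega\setminus F$ satisfies $\int_\Omega G(x_0,x)g(h(x))\,dx=\infty$ for all $x_0\in\Omega$.}
\medskip

We take from \cite{CV} the mass defined by the weight $\Gamma_\mu$, and our construction resembles the gluing, in that paper, of a solution at the pole to a solution away from it. There the gluing adds two measures. Here it adds two absorptions, the second of which acts only very near the pole. Each addition raises the mass by a finite amount and hardly changes the solution elsewhere. After infinitely many steps the solution survives, while no finite mass is admissible. In Theorem C the same effect is produced by the geometry. The pair $\Phi_\mu,\Gamma_\mu$ reappears there in narrow cones with $q>p_\mu^*$, which allow us to shrink each modification of the boundary without increasing its slope.

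Section 2 collects the tools. Theorems B and A are proved in Section 3, and Theorem C and Corollary D in Section 4.

\section{Preliminary estimates}

Solutions and subsolutions are nonnegative and continuous, and subsolutions are understood in the sense of distributions. The letter $c$ denotes positive constants which may change from line to line, and $B_\rho=B(0,\rho)$.

We use the following classical facts for $g\in\CG$ (see \cite{MV3}). The comparison principle and the strong maximum principle hold. The Dirichlet problem with continuous nonnegative data is solvable in bounded open sets with the exterior cone property. If a subsolution in $D$ tends to $0$ on $\partial D\cap O$, with $O$ open, its extension by zero is a subsolution in $O$. Finally, by \cite{K,O}, there is a function $K$ such that every subsolution $v$ in $B(x,\rho)$ satisfies
\begin{equation}\label{KO}
v(x)\le K(\rho).
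\end{equation}

\begin{lemma}\label{limit}
Let $F\subset\partial\Omega$ be compact, $x_0\in\Omega$ and $t_0>0$. Let $D_n\subset\Omega$ be open sets with the exterior cone property which contain $x_0$, and let $w_n\in C(\overline D_n)$ be solutions in $D_n$ with $w_n(x_0)\ge t_0$. Assume that, for every neighborhood $O$ of $F$ and all large $n$, we have $\Omega\setminus D_n\subset O$ and $w_n=0$ on $\partial D_n\setminus O$. Then for each $t\in(0,t_0]$ there is a positive $u\in\CU(\Omega,F)$ with $u(x_0)=t$.
\end{lemma}

\begin{proof}
By comparison, the solution in $D_n$ with boundary data $sw_n$ depends continuously on $s\in[0,1]$. Let $u_n$ be one of these solutions with $u_n(x_0)=t$. By \eqref{KO} and elliptic estimates, a subsequence converges locally uniformly in $\Omega$ to a solution $u$. Since $u(x_0)=t$, it is positive.

Let $y\in\partial\Omega\setminus F$ and $3\rho=\dist(y,F)$. For large $n$, the sets $D_n$ and $\Omega$ coincide in $B(y,2\rho)$ and $u_n$ vanishes on $\partial\Omega\cap B(y,2\rho)$. Hence $u_n\le K(\rho)$ in $\Omega\cap\overline B(y,\rho)$. It follows that $u_n\le K(\rho)\zeta$ there, where $\zeta$ is harmonic in $\Omega\cap B(y,\rho)$ with boundary values $|x-y|/\rho$. Thus $u\to0$ at $y$.
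\end{proof}

If $g(t)=t^q$, then $K(\rho)=c\rho^{-\alpha}$ with $\alpha=\frac2{q-1}$. The potential $u^{q-1}$ is then at most a constant times the inverse square of the distance to the boundary, so Harnack's inequality is scale invariant. Precisely, suppose that a curve of length at most $n\rho$ joins $x$ to $y$, and that $u$ is a solution, or a nonnegative harmonic function, in its $\rho$-neighborhood. Then
\begin{equation}\label{Har}
u(y)\ge c(N,q,n)\,u(x).
\end{equation}

\begin{lemma}\label{half}
Let $g(t)=t^q$, $|e|=1$, and let $u$ be a solution in the half ball $\{x\in B(z,2\rho):(x-z)\cdot e>0\}$, continuous on its closure. If $u\ge T$ on the flat face and $\rho^2T^{q-1}\le1$, then $u(z+\rho e)\ge c(N)T$.
\end{lemma}

\begin{proof}
Let $\zeta$ solve $\Delta\zeta=\zeta$ in $B_2\cap\{x\cdot e>0\}$ with boundary values $1-|x|/2$. Then $0<\zeta\le1$, and $T\zeta((x-z)/\rho)$ is a subsolution which lies below $u$ on the boundary.
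\end{proof}

In the next lemma, and in Section 4, we also write $x=(x_1,\hat x)$.

\begin{lemma}\label{slice}
Let $0\le\eta<d$, $l>0$, and let $h\ge0$ be harmonic in a neighborhood of $(\eta,2d]\times[-7l,7l]^{N-1}$. Then
$$\int_{|\hat x|_\infty<6l}h(t,\hat x)\,d\hat x\le c(N,d,l)\max_{|\hat x|_\infty\le7l}h(d,\hat x)\quad\text{for }\eta<t\le d.$$
\end{lemma}

\begin{proof}
Let $\chi=\prod_{i\ge2}\cos\frac{\pi x_i}{14l}$ be the first Dirichlet eigenfunction of $(-7l,7l)^{N-1}$, with eigenvalue $\lambda^2$. Put $m(t)=\int h(t,\hat x)\chi\,d\hat x$. Since $h\ge0$ and the outer normal derivative of $\chi$ is nonpositive, Green's formula gives $m''\le\lambda^2m$. Comparison on $[t,2d]$ with a multiple of $\sinh\lambda(2d-\cdot)$ yields $m(d)\ge m(t)\sinh(\lambda d)/\sinh(2\lambda d)$. The result follows, as $\chi\ge c$ on the smaller cube.
\end{proof}

\section{The smooth case}

\subsection{Gluing of absorptions}

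Let $\mu>\mu_0$. We put $\beta=-\tau_->0$, $d=\tau_+-\tau_->0$ and $p=p_\mu^*=1+2/\beta$. Since $\tau_++N-1=\beta+1$, the radial part of $\Gamma_\mu dx$ is $s^{\beta+1}ds$.

Let $k\in\CG$ and $R>0$. Consider the radial solution $U=W\Phi_\mu$ of $\CL_\mu U+k(U)=0$ which has the same Cauchy data as $\Phi_\mu$ at $r=R$. By variation of constants, this Cauchy problem is equivalent, for $r\le R$, to
\begin{equation}\label{Vol}
W(r)=1+\frac1d\int_r^R\Big(1-\Big(\frac rs\Big)^d\Big)k\big(W(s)s^{-\beta}\big)s^{\beta+1}ds .
\end{equation}
We define the mass of $U$ at radius $r$ by
\begin{equation}\label{mass}
m(r)=1+\frac1d\int_r^Rk(U(s))\,s^{\beta+1}ds .
\end{equation}
Then $1\le W\le m$, and the solution can be continued towards $0$ as long as $m$ stays bounded. We say that $k$ {\it has finite mass} if $U$ exists on $(0,R]$ and $m(0)<\infty$. In that case $m(0)$ is, up to normalization, the Dirac mass of $U$ in the sense of \cite{CV}. For $B,\delta>0$ we have
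\begin{equation}\label{cv}
\int_0^\delta k(Bs^{-\beta})s^{\beta+1}ds=\frac{B^p}\beta\int_{B\delta^{-\beta}}^\infty k(t)t^{-1-p}dt .
\end{equation}

We next fix a function $\theta$ and an integer $\bar p>p$. If $p<2$, we take $\bar p=2$ and $\theta(t)=e^{-t}-1+t$. If $p\ge2$, we take $\theta(t)=t^{\bar p}(1+t)^{1-\bar p}$. In both cases $\theta(0)=\theta'(0)=0$ and, for $t>0$,
\begin{equation}\label{theta}
0<\theta''(t)\le c\,t^{\bar p-2},\qquad\theta(t)\le\min\{t,t^{\bar p}\},\qquad\theta(2t)\le2^{\bar p}\theta(t).
\end{equation}
For $a\ge1$, let $\theta_a(t)=a^p\theta(t/a)$. Each $\theta_a$ satisfies \eqref{sub}, and $\theta_a\to0$ in $C^2_{loc}([0,\infty))$ as $a\to\infty$. However,
\begin{equation}\label{lower}
\int_1^\infty\theta_a(t)t^{-1-p}dt\ge\int_1^\infty\theta(t)t^{-1-p}dt>0 .
\end{equation}

\begin{lemma}\label{glue}
Assume that $k\in\CG$ satisfies \eqref{sub} and has finite mass. Then $k+\theta_a$ has finite mass for all large $a$. As $a\to\infty$, its solution converges to that of $k$, locally uniformly in $(0,R]$.
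\end{lemma}

\begin{proof}
The convergence follows from the continuous dependence of solutions of differential equations. Let $m_0=m(0)$ be the mass for $k$, and put $m_1=m_0+3$. Since $\bar p\beta>\beta+2$, there is $L>0$ such that
$$\frac1d\int_L^\infty\theta(m_1s^{-\beta})s^{\beta+1}ds<1 .$$
Put $B=2m_1e^{L^2/(2d)}$. By \eqref{sub} and \eqref{cv}, there is $\delta\in(0,R)$ such that
$$\frac1d\int_0^\delta k(Bs^{-\beta})s^{\beta+1}ds<1 .$$
These choices do not depend on $a$.

Let $\ep=a^{-1/\beta}$ and let $\tilde m$ be the mass for $k+\theta_a$. If $a$ is large, then $\ep L<\delta$, the solution exists on $[\delta,R]$, and $\tilde m(\delta)<m_0+1$. Therefore, for $r\le\delta$ and as long as $\tilde m(r)\le B$,
\begin{equation}\label{boot}
\tilde m(r)<m_0+2+\frac1d\int_r^\delta\theta_a\big(\tilde m(s)s^{-\beta}\big)s^{\beta+1}ds .
\end{equation}
Since $a^p\ep^{\beta+2}=1$, a change of scale gives
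$$\frac1d\int_{\ep L}^\infty\theta_a(m_1s^{-\beta})s^{\beta+1}ds<1 .$$
Thus $\tilde m$ cannot reach the value $m_1$ in $[\ep L,\delta]$, and this interval contributes less than $1$ to the last term of \eqref{boot}. For $r<\ep L$ we use $\theta_a(t)\le a^{p-1}t=\ep^{-2}t$, and obtain
$$\tilde m(r)\le m_1+\frac1{d\ep^2}\int_r^{\ep L}\tilde m(s)\,s\,ds .$$
By Gronwall's lemma, $\tilde m(r)\le m_1e^{L^2/(2d)}=B/2$. Hence $\tilde m$ never reaches $B$, and the solution exists on $(0,R]$ with finite mass.
\end{proof}

\subsection{Proof of Theorem B}

By \eqref{cv} we can fix $R$ such that $\frac1d\int_0^Rg_0(2s^{-\beta})s^{\beta+1}ds<1$. The mass for $g_0$ then cannot reach $2$, so $g_0$ has finite mass.

We define $g_n=g_{n-1}+\theta_{a_n}$ inductively, with $a_1\ge1$ and $a_{n+1}\ge2a_n$, and denote by $W_n$ the corresponding solution of \eqref{Vol}. By Lemma \ref{glue}, we can take $a_n$ so large that $g_n$ has finite mass and $|W_n-W_{n-1}|\le2^{-n}$ on $[2^{-n}R,R]$. Put
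\begin{equation}\label{g}
g(t)=g_0(t)+\sum_{n\ge1}a_n^p\,\theta(t/a_n).
\end{equation}
By \eqref{theta}, the series converges in $C^2_{loc}([0,\infty))$ and $g$ satisfies the $\Delta_2$ condition. Since $g\ge g_0$, it satisfies the Keller--Osserman condition. Hence $g\in\CG$. Moreover,
$$g(t)-g_0(t)\le t\sum_{a_n\le t}a_n^{p-1}+t^{\bar p}\sum_{a_n>t}a_n^{p-\bar p}\le c\,t^p,$$
and $\int_1^\infty g(t)t^{-1-p}dt=\infty$ by \eqref{lower}.

The functions $W_n$ converge locally uniformly in $(0,R]$ to a solution $W\ge1$ of \eqref{Vol} with $k=g$. By \eqref{Vol} and \eqref{cv},
$$W(r)\ge\frac{1-2^{-d}}d\int_{2r}^Rg(s^{-\beta})s^{\beta+1}ds\to\infty\quad\text{as }r\to0 .$$
So $U=W\Phi_\mu$ is the required solution.\hfill$\square$

\subsection{Proof of Theorem A}

We take $\mu=N-1$, so that $\tau_+=1$, $\tau_-=1-N$ and $p_\mu^*=q_c$. Let $g$ and $U$ be given by Theorem B. They do not depend on $\Omega$ or $y$. If $N\ge4$, then $q_c<2$. For $g_0=t^q$, the function \eqref{g} then has the form \eqref{branch}, with $d\pi=c\,s^{-1-q}ds+\sum_na_n^{q_c}\delta_{1/a_n}$.

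We choose coordinates in which $y=0$ and $B:=B(be_N,b)\subset\Omega$ for some $b>0$.

\medskip
\noindent{\it Step 1: existence.} For $|x|<R$ and $x_N<0$, put $V(x)=U(|x|)|x_N|/|x|$. The function $x_N/|x|$ is a spherical harmonic with eigenvalue $N-1$. Since $g$ is convex and $g(0)=0$,
$$\Delta V=g(U)\frac{|x_N|}{|x|}\ge g(V).$$
Let $\xi=2be_N$, $\lambda(x)=2b/|x-\xi|$ and $x^*=\xi+\lambda(x)^2(x-\xi)$. This inversion fixes $0$ and maps $B$ onto $\{x_N<0\}$, and $\lambda\ge1$ in $B$. Choose $\delta\in(0,b)$ such that $|x^*|<R$ and $\lambda^{N-2}\le2$ on $\overline B_\delta$. In $B\cap B_\delta$, the Kelvin transform $\tilde V(x)=\frac12\lambda^{N-2}V(x^*)$ satisfies
$$\Delta\tilde V=\tfrac12\lambda^{N+2}(\Delta V)(x^*)\ge\tfrac12\lambda^{N-2}g(V(x^*))\ge g(\tilde V).$$
It is unbounded near $0$ and vanishes on $(\partial B\cap\overline B_\delta)\setminus\{0\}$. Fix $C>\sup_{B\cap\partial B_\delta}\tilde V$, and let $\underline u$ be $(\tilde V-C)_+$ in $B\cap B_\delta$ and $0$ elsewhere. This is a nonzero subsolution in $\R^N\setminus\{0\}$ which vanishes outside $\Omega$.

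Let $w_n$ be the solution in $D_n=\Omega\setminus\overline B_{1/n}$ with boundary values $\underline u$. Then $w_n\ge\underline u$. Lemma \ref{limit}, applied at a point where $\underline u>0$, gives a continuum of positive elements of $\CU(\Omega,\{0\})$.

\medskip
\noindent{\it Step 2: there is no positive moderate solution.} Put $\rho(x)=\dist(x,\partial\Omega)$ and let $P$ be the Poisson kernel. We recall the following facts on $C^2$ domains (see \cite{MV3}). First,
$$P(x,0)\ge c\rho(x)|x|^{-N},\qquad G(x,z)\le c\rho(z)|x-z|^{1-N}.$$
Next, a moderate solution $v$ satisfies $\int_\Omega g(v)\rho\,dx<\infty$ and $v+G[g(v)]=P[\nu]$. Here $\nu$ is the weak limit, as $t\to0$, of the measures $v\,dS$ on $\{\rho=t\}$.

If such a $v$ belongs to $\CU(\Omega,\{0\})$, then $\nu=k\delta_0$ with $k\ge0$. Suppose that $k>0$, and put $B^r=B(re_N,r/2)$ for $r<b$. For each $z\in\Omega$, the quantity $r^{-1}\int_{B^r}G(x,z)\,dx$ is at most $c\rho(z)$ and tends to $0$ with $r$. By dominated convergence, $\int_{B^r}G[g(v)]\,dx=o(r)$. On the other hand, $\int_{B^r}P(x,0)\,dx\ge cr$. So the mean of $v$ on $B^r$ is at least $ckr^{1-N}$ for small $r$, and Jensen's inequality gives
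$$\int_{B^r}g(v)\rho\,dx\ge c\,r^{N+1}g(ckr^{1-N}).$$
The balls $B^r$ with $r=4^{-j}$ are disjoint. The corresponding right-hand sides have an infinite sum, because $g$ is increasing and $\int_1^\infty g(t)t^{-1-q_c}dt=\infty$. This is a contradiction. Hence $k=0$ and $v=0$.\hfill$\square$

\section{The power case}

In this section $N\ge3$, $g(t)=t^q$ and $\alpha=\frac2{q-1}$. All constants may depend on $N$ and $q$. The equation is invariant under the scaling $u\mapsto R^{\alpha}u(R\,\cdot)$.

\subsection{A perforated wall}

The basic cell is a well, divided by a perforated wall into a wide shaft and a narrow one. The boundary data are placed on the side of the wall facing the narrow shaft. Very large data pass through the holes. A solution with a harmonic majorant of bounded size is small in the upper part of both shafts.

We use four positive parameters satisfying
\begin{equation}\label{par}
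b<\tfrac14,\qquad\kappa<\tfrac1{16},\qquad r<\tfrac b8,\qquad\eta<\min\{\tfrac{\kappa r}{10},\,r^{1+\alpha}\},
\end{equation}
and write $\|t\|=\dist(t,r\mathbb Z)$. Let $A\subset\R^{N-1}$ be the closed set
$$A=\big(\R^{N-1}\setminus((-2,b)\times(-2,2)^{N-2})\big)\cup\{x':\ x_1=0,\ \|x_2\|\ge\kappa r\}.$$
With $Z=(-3,3)^{N-1}\times(-3,9)$ and $a=7e_N$, we define
$$f_V(x')=\max\{-2,\ 6-8\eta^{-1}\dist(x',A)\},\qquad V=\{x\in Z:\ x_N>f_V(x')\}.$$
The cell $V$ contains the points of $Z$ with $x_N>6$, and those with $x_N>-2$ and $\dist(x',A)>\eta$. We also put
\begin{align*}
\Sigma_V&=\{x:\ x_N=6-8x_1/\eta,\ |\hat x|_\infty<1,\ \|x_2\|>r/4\},\\
S_V&=\{x\in\Sigma_V:\ |\hat x|_\infty\le3/4,\ \|x_2\|\ge r/3\}.
\end{align*}
Then $\Sigma_V$ is a flat, relatively open part of the graph of $f_V$, its closure lies in $\{x_1>0\}$, and $S_V$ is compact.

\begin{lemma}\label{cell}
There is $c_1=c_1(N,q)>0$ with the following property. For every $\ep>0$, one can choose the parameters \eqref{par} and $T>0$ so that:

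\noindent(i) if $u\in C(\overline V)$ is a solution in $V$ and $u\ge T$ on $S_V$, then $u(a)\ge c_1$;

\noindent(ii) if $v$ is a solution in $V$ which vanishes on $(\partial V\cap Z)\setminus\overline\Sigma_V$ and has a harmonic majorant $h$, then
$$\sup_{V\cap\{x_N=4\}}v\le\frac34\sup_{V\cap\{x_N=6\}}v+\ep(1+h(a)).$$
\end{lemma}

\begin{proof}
We first show that (ii) holds for suitable $b$ and $\kappa$, and all $r,\eta$ satisfying \eqref{par}. Extend $v$ by zero. It is then a subsolution, hence subharmonic, in $(Z\cup\{x_N<6\})\setminus\overline\Sigma_V$. Put
$$s=\sup_{V\cap\{x_N=6\}}v,\qquad I=\int_{\{x_N<6\}}v(0,\hat x)\,d\hat x .$$
On the boundary of the box $(-2,0)\times(-2,2)^{N-2}\times(-2,6)$, the function $v$ vanishes except on the faces $x_N=6$ and $x_1=0$. In this box it is therefore at most $s(x_N+2)/8$ plus the Poisson integral, in $\{x_1<0\}$, of $v(0,\cdot)\mathbf 1_{\{x_N<6\}}$. The Poisson kernel is at most $c|x_1|^{1-N}$. In the slab $3<x_N<5$ we have $v\le c$ by \eqref{KO}, and $v=0$ where $x_1\ge b$. Thus, in the whole slab,
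$$v(x)\le s\,\frac{x_N+2}8+cb^{1-N}I+c\,\mathbf 1_{\{|x_1|<b\}}.$$
The mean value inequality on unit balls centered on $\{x_N=4\}$ gives
\begin{equation}\label{four}
\sup_{\{x_N=4\}}v\le\tfrac34s+cb+cb^{1-N}I .
\end{equation}

The integrand of $I$ vanishes outside the holes $\{\|x_2\|<\kappa r\}\cap([-2,2]^{N-2}\times[-2,6])$, whose area is at most $c\kappa$. By \eqref{KO}, the part where $|\hat x|_\infty>5/4$ contributes at most $c\kappa$. At the other points of the holes we use the mean value inequality on $B((0,\hat x),r/8)$. These balls stay at distance at least $r/16$ from $\Sigma_V$, so $v\le cr^{-\alpha}$ in them. The centers of those which contain a given point form a set of area at most $c\kappa r^{N-1}$. By Fubini's theorem,
$$I\le c\kappa+\frac{c\kappa}r\Big(\eta r^{-\alpha}+\int_{\eta<|t|<r}\int_{|\hat x|_\infty<3/2}h(t,\hat x)\,d\hat x\,dt\Big).$$
We apply Lemma \ref{slice} on each side of the wall, with $l=1/4$ and $d=b/4$. A point $(\pm b/4,\hat x)$ with $|\hat x|_\infty\le7/4$ is joined to $a$ by a vertical and a horizontal segment whose $b/8$-neighborhoods lie in $V$. By \eqref{Har}, the inner integral is at most $C_bh(a)$, where $C_b$ does not depend on $\kappa,r,\eta$. Since $\eta<r^{1+\alpha}$, we get
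$$I\le c\kappa(1+C_bh(a)).$$
In view of \eqref{four}, assertion (ii) follows by choosing first $b$ and then $\kappa$.

We turn to (i), and assume that $r^2T^{q-1}\le1$. Let $y=(-r,\hat y)$ with $|\hat y|_\infty\le1/2$. Choose $z\in S_V$ with $\|z_2\|=r/2$ and $|\hat z-\hat y|\le r/2$, and let $e$ be the inner unit normal at $z$. Its first coordinate exceeds $3/4$. The inner half ball of center $z$ and radius $\kappa r$ lies in $V$, and its flat face lies in $S_V$. By Lemma \ref{half}, $u(z+\frac12\kappa re)\ge cT$.

From this point we move parallel to the $x_2$-axis until $x_2\in r\mathbb Z$, then through the hole until $x_1=-r$, and then straight to $y$. This path has length at most $4r$, and its $\kappa r/4$-neighborhood lies in $V$. By \eqref{Har}, $u(y)\ge c_\kappa T$, where $c_\kappa$ does not depend on $r,\eta,T$. We now fix $T=1/c_\kappa$, then $r<b/8$ with $r^2T^{q-1}\le1$, and finally $\eta$.

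We have shown that $u\ge1$ on $\{-r\}\times[-\frac12,\frac12]^{N-1}$. Lemma \ref{half} gives $u(-r-\frac14,0)\ge c$. This point is joined to $a$ by a vertical and a horizontal segment whose $1/8$-neighborhoods lie in $V$, so (i) follows from \eqref{Har}.
\end{proof}

\subsection{Narrow cones}

For $M\ge2$, let $\CC=\{x_N>M|x'|\}$. Let $\mu$ be the first Dirichlet eigenvalue of $\CC\cap S^{N-1}$, and let $\varphi$ be the positive eigenfunction with maximum $1$, extended as a homogeneous function of degree $0$. For radial $U$ we have $-\Delta(U\varphi)=(\CL_\mu U)\varphi$. In particular $\Phi_\mu\varphi$ and $\Gamma_\mu\varphi$ are harmonic in $\CC$. Here $\tau_+\ge1$ and $\beta=-\tau_-\ge2$. Since $\mu\to\infty$ with $M$, we may assume that
\begin{equation}\label{super}
q>p_\mu^*,\quad\text{that is,}\quad\beta>\alpha .
\end{equation}

We place the cell of Lemma \ref{cell} near the vertex. With $H=3+4M\sqrt N$ we have $He_N+\overline Z\subset\CC$. Put
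$$f_P(x')=\max\{M|x'|,\ H+f_V(x')\},\qquad P=\{x_N>f_P(x')\}.$$
Let $\Sigma_P,S_P,a_P$ be the translates of $\Sigma_V,S_V,a$ by $He_N$, and let $R_0=2(H+9)$. Then $He_N+\overline Z\subset B_{R_0}$. The set $P$ coincides with $\CC$ above the height $H+6$, and with $He_N+V$ up to that height.

\begin{lemma}\label{cone}
Let $0<\gamma<1$. There are $c_2>0$, depending on $M$, and $\delta\in(0,\frac12)$, $c_3>0$, depending on $M$ and $\gamma$, all independent of $\ep$, such that for all large $L$:

\noindent(i) if $u$ is a solution in $P\cap B_{8L}$, continuous on its closure, and $u\ge T$ on $S_P$, then $u(3Le_N)\ge c_2L^{-\beta}$;

\noindent(ii) if $v$ is a solution in $P\cap B_{8L}$ which vanishes on $(\partial P\cap\overline B_L)\setminus\overline\Sigma_P$ and has a harmonic majorant $h$, then $v^*(\rho):=\sup_{P\cap\partial B_\rho}v$ satisfies
$$v^*(\delta L)\le\gamma\,v^*(L)+c_3\,\ep\,\big(L^{-\beta}+h(3Le_N)\big).$$
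\end{lemma}

\begin{proof}
In this proof $c$ may depend on $M$. Let $\zeta$ solve $\Delta\zeta=\zeta$ in
$$\big(\CC\cap\{x_N>H+6\}\cap B_{2R_0}\big)\setminus\overline B(a_P,\tfrac12),$$
with $\zeta=1$ on the small sphere and $\zeta=0$ on the rest of the boundary. By Hopf's lemma, $\zeta\ge c\varphi$ on $\CC\cap\partial B_{R_0}$. The function $\zeta$ is subharmonic, and $t\zeta$ is a subsolution for $0<t\le1$. Lemma \ref{cell}(i), \eqref{Har} and comparison give
\begin{equation}\label{start}
u\ge c\varphi\quad\text{and}\quad h\ge c\,h(a_P)\varphi\quad\text{on }\CC\cap\partial B_{R_0}.
\end{equation}

(i) By \eqref{super}, $\nu:=\beta(q-1)-2>0$. For $t>0$, put
$$w=t\big(|x|^{-\beta}+|x|^{-\beta-\nu}-2(8L)^{-\beta-\tau_+}|x|^{\tau_+}\big)\varphi .$$
Then $\Delta w=t\nu(\beta+\nu+\tau_+)|x|^{-\beta q}\varphi$, while $w_+^q\le(2t)^q|x|^{-\beta q}\varphi$ for $|x|\ge1$. For $t$ small, depending only on $M$, the function $w_+$ is a subsolution in $\CC\cap\{R_0<|x|<8L\}$. By \eqref{start} it lies below $u$ on the inner cap, and it vanishes on the rest of the boundary. Hence $u(3Le_N)\ge w(3Le_N)\ge c_2L^{-\beta}$.

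(ii) We compare $h$ in the same way with a multiple of $(|x|^{-\beta}-(8L)^{-\beta-\tau_+}|x|^{\tau_+})\varphi$, and find
\begin{equation}\label{hL}
h(a_P)\le cL^\beta h(3Le_N).
\end{equation}
Let $s$ be the supremum of $v$ on $P\cap\{x_N=H+4\}$. By the maximum principle, $v\le\max\{s,v^*(L)\}$ in $P\cap B_L\cap\{x_N>H+4\}$. If $s\ge v^*(L)$, Lemma \ref{cell}(ii) gives $s\le4\ep(1+h(a_P))$. In all cases,
\begin{equation}\label{R0}
v^*(R_0)\le v^*(L)+4\ep(1+h(a_P)).
\end{equation}

Let $\omega_1$ and $\omega_2$ be the harmonic measures of the inner and outer caps in $\CC\cap\{R_0<|x|<L\}$. The gradient estimate on the smooth lateral boundary gives $\omega_1\le c\varphi$ for $|x|=2R_0$ and $\omega_2\le c\varphi$ for $|x|=L/2$. We compare $\omega_1$ with $c\Phi_\mu\varphi$ for $|x|>2R_0$, and $\omega_2$ with $cL^{-\tau_+}\Gamma_\mu\varphi$ for $|x|<L/2$. If $2R_0\le\delta L\le L/2$, this yields
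$$v^*(\delta L)\le c(\delta L)^{-\beta}v^*(R_0)+c\delta^{\tau_+}v^*(L).$$
Fix $\delta$ with $c\delta^{\tau_+}\le\gamma/2$, and take $L$ so large that $\delta L\ge2R_0$ and $c(\delta L)^{-\beta}\le\gamma/2$. Then (ii) follows from \eqref{hL} and \eqref{R0}.
\end{proof}

\subsection{The inductive step}

Put $x_0=\frac12e_N$ and fix $t_0>0$. We call $(f,\Sigma,S,w)$ {\it admissible} if:
\begin{itemize}
\item $f\in C_c(Q)$ is Lipschitz and $f\le0$;
\item $\Sigma$ is the graph of $f$ over an open subset of $Q$ on which $\nabla f$ is equal to one constant vector, and $S\subset\Sigma$ is compact;
\item $w\in C(\overline D_f)$ is a solution in $D_f$, $w=0$ on $\partial D_f\setminus S$, and $w(x_0)>t_0$.
\end{itemize}

\begin{proposition}\label{step}
Let $(f,\Sigma,S,w)$ be admissible and let $\ep_*>0$. There is $\Lambda$ such that, for every small $\ell>0$, there exist an admissible $(\tilde f,\tilde\Sigma,\tilde S,\tilde w)$ and points $z_j\in S$, at mutual distances at least $30\ell$, with the following properties:

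\noindent(i) $f$ and $\tilde f$ are $\Lambda$-Lipschitz, $0\le f-\tilde f\le4\ell$, and $(D_{\tilde f}\setminus D_f)\cup\tilde\Sigma\subset\bigcup_jB(z_j,3\ell)$;

\noindent(ii) if $v\in\CU(D_{\tilde f},\overline{\tilde\Sigma})$ has a harmonic majorant $h$, then $v(x_0)\le\ep_*(1+h(x_0))$.
\end{proposition}

\begin{proof}
Write $D=D_f$. Let $\xi$ be the value of $\nabla f$ under $\Sigma$, and let $n$ be the inner unit normal on $\Sigma$. Choose $\rho_0\in(0,\frac14)$ such that, for all $z\in S$, the set $D\cap B(z,2\rho_0)$ is the half ball on which $(x-z)\cdot n>0$. Fix $M\ge2+2|\xi|$ satisfying \eqref{super}. The constants $T_*$, $\gamma$ and $\ep$ will be fixed below in this order, independently of $\ell$.

\medskip
\noindent{\it Step 1: construction.} For large $L$, define $R$ and $\ell$ by
\begin{equation}\label{scale}
c_2R^{-\alpha}L^{-\beta}=T_*,\qquad\ell=RL=(c_2/T_*)^{1/\alpha}L^{1-\beta/\alpha}.
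\end{equation}
By \eqref{super}, large values of $L$ correspond exactly to small values of $\ell$. Let $\{z_j\}$ be a maximal $30\ell$-separated subset of $S$. It has at most $c\ell^{1-N}$ points. Put
$$o_j=z_j-2\ell e_N,\qquad p_j=z_j+\ell e_N,\qquad P_j=o_j+RP .$$
On the disc $|x'-z_j'|\le4\ell/M$, let $\tilde f$ be the minimum of $f$ and of the function whose epigraph is $P_j$. Elsewhere let $\tilde f=f$, and write $\tilde D=D_{\tilde f}$.

On the $j$-th disc we have $|f-f(z_j')|<2\ell$. Thus the graph of $f$ over it lies in $B(z_j,3\ell)$, and the discs are disjoint. Over the edge of the disc the boundary of $o_j+\CC$ has height $f(z_j')+2\ell$, so $\tilde f=f$ there. We set
$$\tilde\Sigma=\bigcup_j(o_j+R\Sigma_P),\qquad\tilde S=\bigcup_j(o_j+RS_P).$$
Then (i) holds with $\Lambda=\max\{{\rm Lip}(f),M,8/\eta\}$, where $\eta$ is the parameter of the cell associated with $\ep$.

We have $P_j\cap B(o_j,8\ell)\subset\tilde D$. Moreover $\overline P_j\cap\overline B(o_j,\ell)$ lies strictly below the graph of $f$, so $\tilde D$ coincides with $P_j$ near this set. Hence Lemma \ref{cone} applies in each $P_j$ after the scaling $u\mapsto R^\alpha u(o_j+R\,\cdot)$, under which $p_j$ corresponds to $3Le_N$.

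\medskip
\noindent{\it Step 2: the lower bound.} Let $\tilde w$ be a solution in $\tilde D$ whose boundary values are continuous, compactly supported in $\tilde\Sigma$, and equal to $R^{-\alpha}T$ on $\tilde S$. By Lemma \ref{cone}(i) and \eqref{scale}, $\tilde w(p_j)\ge T_*$. We now replace $\tilde S$ by the support of these boundary values.

Each point of $S+\ell e_N$ is joined to some $p_j$ by a segment of length at most $30\ell$ whose $\ell/M$-neighborhood lies in $D$. By \eqref{Har}, $\tilde w\ge c_4T_*$ on $S+\ell e_N$, where $c_4$ depends only on $N,q,M$. We fix $T_*=c_4^{-1}\max w$.

Then $\tilde w\ge w$ on $S+\ell e_N$. Every other boundary point of $D\setminus(S+[0,\ell]e_N)$ is within distance $\ell$ of a zero of $w$. Since $w$ is uniformly continuous, comparison gives $\tilde w\ge w-o(1)$ in this set as $\ell\to0$. So $\tilde w(x_0)>t_0$ for small $\ell$, and the new quadruple is admissible.

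\medskip
\noindent{\it Step 3: barriers.} In this step the constants depend only on $D$ and $S$. Put $y_j=z_j-4\ell n$ and
$$\Pi_j(x)=\ell^{N-1}\frac{(x-y_j)\cdot n}{|x-y_j|^N}.$$
The points $z_i$ in $B(z_j,2\rho_0)$ lie on one hyperplane orthogonal to $n$. By (i), $(x-y_j)\cdot n>\ell$ in $\tilde D\cap B(z_j,\rho_0)$, so $\Pi_j$ is positive and harmonic there. Let $\chi\in C_c^\infty(B_{\rho_0})$, with $0\le\chi\le1$ and $\chi=1$ on $B_{\rho_0/2}$. Then $|\Delta(\chi(\cdot-z_j)\Pi_j)|\le c\ell^{N-1}$ in $\tilde D$. Fix $R_1$ such that $\tilde D\subset B_{R_1}$ for all small $\ell$. For a suitable constant $C$, the function
$$\Psi_j=7^N\chi(\cdot-z_j)\Pi_j+C\ell^{N-1}(R_1^2-|x|^2)$$
is nonnegative and superharmonic in $\tilde D$, and
\begin{equation}\label{bar}
\Psi_j\ge1\ \text{ on }\overline B(z_j,3\ell),\qquad\Psi_j(x_0)\le c\ell^{N-1},\qquad\sum_i\sup_{\overline B(z_i,3\ell)}\Psi_j\le c_5 .
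\end{equation}
For the last bound, the second term of $\Psi_j$ contributes at most $c$, since there are at most $c\ell^{1-N}$ indices. The first term vanishes on $\overline B(z_i,3\ell)$ unless $|z_i-z_j|<2\rho_0$, and it is then at most $c(1+|z_i-z_j|/\ell)^{-N}$. These numbers have a bounded sum over any $\ell$-separated subset of a hyperplane. We may assume $c_5\ge1$, and we fix $\gamma=1/(2c_5)$.

\medskip
\noindent{\it Step 4: the upper bound.} Let $v$ and $h$ be as in (ii), and put
$$s_j=\sup_{P_j\cap\partial B(o_j,\delta\ell)}v,\qquad t_j=\sup_{P_j\cap\partial B(o_j,\ell)}v .$$
These numbers are finite. By Lemma \ref{cone}(ii) and \eqref{scale},
\begin{equation}\label{sj}
s_j\le\gamma t_j+c_3\ep\,\big(T_*/c_2+h(p_j)\big).
\end{equation}
Let $O=\tilde D\setminus\bigcup_j(P_j\cap\overline B(o_j,\delta\ell))$. Its closure does not meet the closure of $\tilde\Sigma$. So $v$ is continuous on $\overline O$ and vanishes on $\partial O$, except on the caps which define the $s_j$. All the caps of index $j$ lie in $\overline B(z_j,3\ell)$. By the maximum principle, $v\le\sum_js_j\Psi_j$ in $O$. Hence \eqref{bar} gives
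$$\sum_it_i\le c_5\sum_js_j,\qquad v(x_0)\le c\ell^{N-1}\sum_js_j .$$
Summing \eqref{sj} and using $\gamma c_5=\frac12$, we obtain
\begin{equation}\label{last}
v(x_0)\le c\,\ep\Big(1+\ell^{N-1}\sum_jh(p_j)\Big),
\end{equation}
where $c$ does not depend on $\ep$ or $\ell$.

The balls $B(p_j,\ell/M)$ are disjoint and lie in $\{x\in D:\dist(x,S)<2\ell\}$. We apply Lemma \ref{slice} in finitely many fixed boxes based on $\Sigma$, and then Harnack's inequality in $D$. This shows that the integral of $h$ over this set is at most $c\ell\,h(x_0)$. By the mean value property, $\ell^{N-1}\sum_jh(p_j)\le c\,h(x_0)$. So \eqref{last} gives (ii) if $\ep$ is small enough. This choice of $\ep$, and hence of $\Lambda$, is independent of $\ell$.
\end{proof}

\subsection{Proof of Theorem C}

Let $f_0=0$ and $\Sigma_0=Q\times\{0\}$. Let $w_0$ be a positive solution in $D_{f_0}$ with continuous boundary values supported in a compact set $S_0\subset\Sigma_0$, and take $t_0=\frac12w_0(x_0)$. Given $(f_k,\Sigma_k,S_k,w_k)$, we obtain the next quadruple from Proposition \ref{step} with $\ep_*=2^{-k}$. Let $\Lambda_k,\ell_k,z_j^k$ be the corresponding data, and put
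$$D_k=D_{f_k},\qquad E_k=\bigcup_j\overline B(z_j^k,4\ell_k).$$

Choose $r_k>0$ such that $\omega(t)\ge2^{k+2}\Lambda_kt$ on $(0,r_k]$. For $k\ge1$, the compact set $S_k$ lies in the interior of $E_{k-1}$. Since $\Lambda_k$ does not depend on $\ell_k$, we can take $\ell_k\le2^{-k}$ so small that
$$4\ell_k\le2^{-k-1}\omega(r_k),\qquad E_k\cap\partial D_k\subset\Sigma_k,\qquad E_k\subset E_{k-1}\ \text{ if }k\ge1 .$$
The modulus of continuity of $f_k-f_{k+1}$ is at most $\min\{2\Lambda_kt,4\ell_k\}\le2^{-k-1}\omega(t)$. So $f_k$ decreases uniformly to a function $f$ with modulus $\omega$. Its support lies in the projection of $E_0$, which is a compact subset of $Q$ if $\ell_0$ is small. Put
$$\Omega=D_f=\bigcup_kD_k,\qquad F=\bigcap_kE_k .$$
The set $F$ is compact and nonempty. It is totally disconnected, because $E_k$ is a finite union of disjoint closed balls of radius $4\ell_k$. Each of its points is within $4\ell_k$ of $\partial D_k$ for all $k$, so $F\subset\partial\Omega$.

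We have $\Omega\setminus D_k\subset E_k$ and $w_k=0$ on $\partial D_k\setminus E_{k-1}$. By Lemma \ref{limit}, $\CU(\Omega,F)$ contains a continuum of positive solutions.

Now let $v\in\CU(\Omega,F)$ have a harmonic majorant $h$. A point of $\partial D_k\setminus\overline\Sigma_k$ does not belong to $E_k$. Thus $\Omega$ and $D_k$ coincide near it, and it lies in $\partial\Omega\setminus F$. The restriction of $v$ to $D_k$ therefore belongs to $\CU(D_k,\overline\Sigma_k)$. By Proposition \ref{step}(ii),
$$v(x_0)\le2^{1-k}(1+h(x_0))\quad\text{for all }k\ge1 .$$
Hence $v(x_0)=0$, and $v=0$ by the strong maximum principle. So $F$ is anomalous.\hfill$\square$

\medskip
\noindent{\it Proof of Corollary D.} Here $g$ is the absorption of Theorem A or of Theorem C. Let $\Omega_n$ be a smooth exhaustion of $\Omega$, with Green functions $G_n\le G$. Let $v_n$ be the solution in $\Omega_n$ which equals $h$ on $\partial\Omega_n$. Then $v_n\le h$ and
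$$h(x_0)=v_n(x_0)+\int_{\Omega_n}G_n(x_0,x)g(v_n)\,dx .$$
The sequence $v_n$ decreases to a solution $v\le h$. This solution is moderate and belongs to $\CU(\Omega,F)$, so $v=0$. If $G(x_0,\cdot)g(h)$ were integrable, dominated convergence would give $h(x_0)=0$, which is false.\hfill$\square$

\end{document}
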